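\documentclass[envcountsame,envcountsect,oribibl,12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Sn}{\mathbin{\mathsf{S}}}
\newcommand{\NL}{\ensuremath{\mathrm{NL}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\mc}[1]{\ensuremath{\mathrm{MC}(#1)}}
\newcommand{\cl}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\red}{\leq^{\log}_m}
\newcommand{\ph}{\mathit{ph}}
\newcommand{\nl}[1]{$\mathbf{NL}^{#1}$}
\newcommand{\np}[1]{$\mathrm{NP}^{#1}$}
\newcommand{\ps}[1]{$\mathrm{PS}^{#1}$}
\newcommand{\ls}{$\mathrm{LS}^{7}$}

\begin{document}
\title{The Tractability of Model-Checking for LTL:\\
       One Structure, One Token, and No Ugly Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}
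\institute{}
\maketitle

\begin{abstract}
  Bauland, Mundhenk, Schneider, Schnoor, Schnoor, and Vollmer classified the
  model-checking problem for Linear Temporal Logic (LTL) by the temporal and
  Boolean operators that formulae may use. Apart from six cases involving
  exclusive or, they found every fragment to be \NP-hard, \NL-complete, or
  solvable in logarithmic space. We give a short, self-contained proof of this
  classification. All intractability results come from one Kripke structure,
  with one formula for each result. Five of the six maximal \NL-complete
  fragments are handled by one token that moves on the syntax tree.
  The same argument shows that the six remaining cases are intractable, and it
  raises many lower bounds from \NP\ to \PSPACE. In particular, the
  until-operator is \PSPACE-hard without any Boolean operator.
\end{abstract}

\section{Introduction}

Since Pnueli's work \cite{pnu77}, Linear Temporal Logic (LTL) has been a
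standard language for describing the runs of a system. Its model-checking
problem asks whether a given finite system has a run that satisfies a given
formula. Sistla and Clarke \cite{sc85} proved this problem \PSPACE-complete.
They also began the study of fragments that use only some of the operators
$\X$ (next), $\F$ (eventually), $\G$ (always), $\U$ (until), and $\Sn$ (since).
Demri and Schnoebelen \cite{ds02} went on to bound the nesting depth and the
number of variables, and Markey \cite{mar04} treated past operators and
restricted negation.

One can restrict the Boolean operators as well. Lewis \cite{lew79} did so for
propositional satisfiability, using Post's lattice \cite{pos41}, and the same
was done for LTL satisfiability in \cite{bss09}; see \cite{bcgm26} for a
survey. For model checking, Bauland, Mundhenk, Schneider, Schnoor, Schnoor, and
Vollmer \cite{bms11} separated the tractable from the intractable combinations
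of temporal and Boolean operators, leaving six cases open.\footnote{All
comparisons with \cite{bms11} refer to its arXiv version.} Their lower bounds
use three structures built from 3SAT instances, together with the \NP- and
\PSPACE-hardness theorems of \cite{sc85,mar04}. Their central upper bound, for
$\F$, $\G$, and $\vee$, uses a recursive algorithm whose verification takes
several pages.

This paper gives a simpler proof of the whole classification, including the
entries that \cite{bms11} imports. The problem \mc{T,B} and the type of $B$ are
defined in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:main}
  Let $T$ be a nonempty set of temporal operators and $B$ a finite set of
  Boolean functions. The complexity of \mc{T,B} is as shown in
  Table~\ref{tab:overview}, in the row of $T$ and the column of the type of $B$.
\end{theorem}

\begin{table}[t]
  \centering\small
  \renewcommand{\arraystretch}{1.15}\setlength{\tabcolsep}{7pt}
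  \begin{tabular}{l|lllllll}
    $T$ & \cl I & \cl N & \cl E & \cl V & \cl M & \cl L & \cl{BF}\\ \hline
    $\X$       &\nl5&\nl5&\nl6&\nl5   &\np2&\nl6   &\np2\\
    $\G$       &\nl5&\nl5&\nl6&\nl4   &\np2&\np{3*}&\np2\\
    $\F$       &\nl5&\nl5&\np2&\nl4   &\np2&\np{3*}&\np2\\
    $\F,\G$    &\nl5&\nl5&\np2&\nl4   &\np2&\np{3*}&\np2\\
    $\F,\X$    &\nl5&\nl5&\np2&\nl5   &\np2&\ps{3*}&\ps1\\
    $\G,\X$    &\nl5&\nl5&\nl6&\ps{1*}&\ps1&\ps{3*}&\ps1\\
    $\F,\G,\X$ &\nl5&\nl5&\np2&\ps{1*}&\ps1&\ps{3*}&\ps1\\ \hline
    $\Sn$      &\ls&\ls&\ls&\ls&\ls&\ls&\ls\\
    $\Sn,\X$   &\np2&\np2&\np2&\np2&\np2&\np2&\np2\\
    $\Sn,\F$   &\nl5&\ps{1*}&\ps{1*}&\nl5&\ps1&\ps{1*}&\ps1\\
    $\Sn,\F,\X$&\np2&\ps{1*}&\ps{1*}&\np2&\ps1&\ps{1*}&\ps1\\
    any set with $\Sn$ and $\G$
               &\ps{1*}&\ps{1*}&\ps{1*}&\ps{1*}&\ps1&\ps{1*}&\ps1\\ \hline
    any set with $\U$
               &\ps{1*}&\ps{1*}&\ps{1*}&\ps{1*}&\ps1&\ps{1*}&\ps1
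  \end{tabular}
  \par\medskip
  \textbf{Legend.}
  1: Theorem~\ref{thm:pspace};\ 2: Theorem~\ref{thm:np};\
  3: Theorem~\ref{thm:xor};\ 4: Theorem~\ref{thm:token};\\
  5: Theorem~\ref{thm:cor};\ 6: Theorem~\ref{thm:scan};\
  7: Theorem~\ref{thm:since}.
  \par\medskip
  \caption{The classification. \textbf{NL} means \NL-complete, LS means solvable
  in logarithmic space, and NP and PS mean \NP-hard and \PSPACE-hard. Starred
  entries are open (superscript 3) or only \NP-hard (superscript 1) in
  \cite{bms11}. All other entries are as stated there.}
  \label{tab:overview}
\end{table}

For the lower bounds, we encode a Turing machine so that every error on a path
has the same shape: a variable $u$ is followed, exactly $d$ steps later, by a
variable $v$. It then suffices to forbid this pattern in each intractable
fragment. Writing a computation row by row and comparing neighbouring rows is
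the classical method in this area \cite{sc85,ds02,mar04}, and the idea of using
nested until-operators in place of a conjunction is due to \cite{bms11}. What
we add is the single pattern and the formulae that forbid it.

For the upper bounds, our token is essentially the algorithm of \cite{bms11},
viewed as a B\"uchi automaton in the manner of Vardi and Wolper \cite{vw86}.
The gain is in its verification, which becomes one short structural induction.
The elementary rewriting steps and the parity algorithm in
Section~\ref{sec:good} follow \cite{bms11}. We use only two results without
proof: reachability in directed graphs is \NL-complete \cite{sav73}, and
Boolean formulae over a fixed finite set of operators can be evaluated in
logarithmic space \cite{lyn77}.

Section~\ref{sec:prelims} fixes the notation and reduces the sets $B$ to seven
cases. Sections~\ref{sec:bad} and~\ref{sec:good} treat the intractable and the
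tractable fragments, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelims}

A \emph{Kripke structure} $K=(W,R,\eta)$ has a finite set $W$ of states, a
relation $R\subseteq W\times W$ in which every state has a successor, and a set
$\eta(w)$ of variables for each state $w$. A \emph{path} is an infinite
sequence $p=(p_0,p_1,\dots)$ with $p_iRp_{i+1}$ for all $i$. On such a path, a
variable $x$ holds at position $i$ if $x\in\eta(p_i)$. Boolean operators act
position by position, and at position $i$
\begin{center}
  \begin{tabular}{l@{\quad holds iff\quad}l}
    $\X\alpha$ & $\alpha$ holds at $i+1$,\\
    $\F\alpha$ & $\alpha$ holds at some $j\ge i$,\\
    $\G\alpha$ & $\alpha$ holds at all $j\ge i$,\\
    $\alpha\U\beta$ & $\beta$ holds at some $j\ge i$, and $\alpha$ at all $k$ with $i\le k<j$,\\
    $\alpha\Sn\beta$ & $\beta$ holds at some $j\le i$, and $\alpha$ at all $k$ with $j<k\le i$.
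  \end{tabular}
\end{center}
A path \emph{satisfies} a formula if the formula holds at position $0$. Let
$T\subseteq\{\X,\F,\G,\U,\Sn\}$, and let $B$ be a finite set of Boolean
functions.
\begin{description}
  \item[Problem:] \mc{T,B}
  \item[Input:] a formula $\varphi$ with operators from $T\cup B$, a Kripke
    structure $K$, a state $a$
  \item[Question:] Does some path from $a$ satisfy $\varphi$?
\end{description}
All reductions are logspace many-one reductions, written $\red$.

\paragraph{Conditions as variables.}
For polynomially bounded $m$ and $k$, we may replace $K$ by its product with
counters that store $i\bmod m$ and $\min(i,k)$, where $i$ is the current
position. The paths from the initial state remain in one-to-one correspondence.
If $P$ is a logspace-decidable condition on the state and the counters, we may
then add a fresh variable $[P]$ that is true exactly where $P$ is. We add such
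counters and variables without further mention. \emph{An expression in square
brackets is always a single variable}, so connectives inside the brackets are
not operators of the formula. In particular, as noted in \cite{bms11}, the
constants $0$ and $1$ are available in every fragment.

\begin{definition}
  The \emph{type} of $B$ is the first class in the following list that contains
  $B$.
  \begin{center}\upshape
    \begin{tabular}{l@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
      class $C$ & members & base $B_C$\\ \hline
      \cl I   & constants and projections & $\emptyset$\\
      \cl N   & functions depending on at most one argument & $\{\neg\}$\\
      \cl E   & constants and conjunctions of arguments & $\{\wedge\}$\\
      \cl V   & constants and disjunctions of arguments & $\{\vee\}$\\
      \cl M   & monotone functions & $\{\wedge,\vee\}$\\
      \cl L   & sums modulo $2$ of arguments and a constant & $\{\oplus\}$\\
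      \cl{BF} & all Boolean functions & $\{\wedge,\vee,\neg\}$
    \end{tabular}
  \end{center}
\end{definition}

The next lemma rests on classical substitution arguments (cf.\
\cite{pos41,lew79,sch07}). Its proof also shows that the type of $B$ is the
clone generated by $B\cup\{0,1\}$, so our columns are those of \cite{bms11}.

\begin{lemma}\label{lem:base}
  If $B$ has type $C$, then $\mc{T,B_C}\red\mc{T,B}$. If moreover
  $C\notin\{\cl M,\cl{BF}\}$, then $\mc{T,B}\red\mc{T,B_C}$.
\end{lemma}

\begin{proof}
  For the first claim, we express each operator of $B_C$ over $B\cup\{0,1\}$
  with each argument occurring once. Substituting these expressions takes
  logarithmic space.
  \begin{itemize}
    \item If $C$ is \cl N or \cl{BF}, some $g\in B$ is not monotone. Fixing all
      but one of its arguments suitably gives $\neg$.
    \item If $C$ is \cl E or \cl M, some monotone $g\in B$ lies outside \cl V,
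      so it has a minimal satisfying tuple with at least two $1$s. Keeping two
      of these arguments and fixing the others as in the tuple gives $\wedge$.
      Dually, we get $\vee$ if $C$ is \cl V or \cl M.
    \item If $C=\cl L$, some $g\in B$ depends on at least two arguments. Fixing
      all but two of them gives $g'(x,y)=x\oplus y\oplus c$, and
      $g'(g'(x,y),0)=x\oplus y$.
    \item If $C=\cl{BF}$, some $g\in B$ lies outside \cl L. In its multilinear
      polynomial over $\mathrm{GF}(2)$, choose a shortest monomial of degree at
      least $2$. Set the variables outside it to $0$, and all but two of those
      inside it to $1$. The result has the form
      $((x\oplus b)\wedge(y\oplus c))\oplus e$ with constants $b,c,e$. Together
      with $\neg$, it gives $\wedge$ and $\vee$.
  \end{itemize}
  For the second claim, write each operator of $B$ in the form given in the
  definition of $C$, and delete its unused arguments. This needs only the
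  counting of parentheses. \qed
\end{proof}

\section{The bad fragments: one reduction}\label{sec:bad}

Consider a structure with variables $u$ and $v$, and a number $d$. A
\emph{clash} on a path is a pair of positions $(i,i+d)$ such that $u$ holds at
$i$ and $v$ holds at $i+d$. It \emph{starts} at $i$ and \emph{ends} at $i+d$.
A path without a clash is \emph{clean}. In this section, all paths begin in the
initial state $a$.

\begin{lemma}\label{lem:clash}
  Let $A\in\PSPACE$. From a word $x$ one can compute, in logarithmic space, a
  structure $K$ with variables $u,v,f$, a state $a$, and an odd number $d$ in
  unary, with the following properties.
  \begin{enumerate}
    \item On every path, $u$ holds only at even positions, and $v$ only at odd
      positions $\ge d$. From a position with $f$ onwards, neither of them holds.
    \item There is a clean path iff $x\in A$. Every clean path reaches $f$.
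    \item If $A\in\NP$, one can also compute a number $h$ in unary such that
      every path that is not clean has a clash ending before $h$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take a nondeterministic one-tape Turing machine for $A$ that uses polynomial
  space and halts on every branch. If $A\in\NP$, let it halt within a polynomial
  number $t$ of steps. Write its configurations on input $x$ as words of one
  polynomial length $n$ over a fixed alphabet $\Gamma$, with the state inserted
  at the head position and blanks at both ends. A step then rewrites three
  adjacent letters by one of finitely many \emph{rules}. Call a rule
  \emph{accepting} if it enters the accepting state.

  A \emph{row} is a sequence of $\ell=2n|\Gamma|$ positions, divided into
  \emph{blocks} of two. There is one block for each
  $(j,c)\in\{1,\dots,n\}\times\Gamma$, in lexicographic order. For
  $C,D\in\Gamma^n$, the row
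  \begin{itemize}
    \item \emph{writes} $D$ if $u$ holds exactly at the first positions of the
      blocks $(j,c)$ with $D_j=c$;
    \item \emph{reads} $C$ if $v$ holds exactly at the second positions of the
      blocks $(j,c)$ with $C_j\ne c$.
  \end{itemize}
  Let $d=\ell+1$, the distance from the first position of a block to the second
  position of the same block in the next row. If a row writes $D$ and the next
  one reads $C$, then there is no clash between them iff $C=D$.

  The paths of $K$ are the outputs of the following procedure. Row $0$ writes
  the initial configuration and contains no $v$. For each further row, guess a
  rule and a place for it. Then guess, letter by letter, any word $C\in\Gamma^n$
  that has the left side of the rule at that place. The row reads $C$ and writes
  the result of applying the rule there. After a row with an accepting rule, go
  to a sink in which only $f$ holds. A state other than the sink records the
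  rule and its place (or that we are in row $0$), the position within the row,
  and the current letter. So $K$ is computable in logarithmic space. Every state
  has a successor, and Property~1 holds.

  A path is clean iff every row after row $0$ reads what the previous row wrote.
  In that case the written words form a computation on $x$. As all computations
  are finite, the path reaches the sink, so the computation is accepting.
  Conversely, an accepting computation yields a clean path. This proves
  Property~2. Finally, if the first clash ends in row $r$, then rows
  $0,\dots,r-1$ write a computation with $r-1$ steps. For $A\in\NP$ this gives
  $r\le t+1$, so Property~3 holds with $h=(t+2)\ell$. \qed
\end{proof}

We keep this structure for the rest of the section. To prove a lower bound, it
suffices to give a logspace-computable formula that is satisfied by exactly the
clean paths. We first show that $\U$ alone, or $\Sn$ alone, can detect clashes.

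\begin{lemma}\label{lem:until}
  One can compute in logarithmic space a formula $\psi$ whose only operator is
  $\U$, and a formula $\psi'$ whose only operator is $\Sn$, such that
  \begin{enumerate}
    \item on a clean path, $\psi$ and $\psi'$ hold at every position;
    \item $\psi$ fails wherever a clash starts, and $\psi'$ fails wherever a
      clash ends.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $m=d+3$, which is even. The \emph{phase} $\ph$ of a position is its
  residue modulo $m$, and phases are added modulo $m$. For $j=0,2,\dots,m-2$,
  put
  \begin{align*}
    \theta_j &= \bigl[\ph\in\{j,\dots,j+d-1\}\bigr]\U
                \bigl[(\ph=j\wedge\neg u)\vee(\ph=j+d\wedge\neg v)\bigr],\\
    \mu_j    &= \theta_j\U[\ph=j+1],\\
    \psi     &= \mu_0\U(\mu_2\U(\cdots\U\mu_{m-2})\cdots).
  \end{align*}
  Let $i$ have phase $j$. The left argument of $\theta_j$ holds at
  $i,\dots,i+d-1$ and fails at $i+d$. Hence $\theta_j$ holds at $i$ iff $u$
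  fails at $i$ or $v$ fails at $i+d$, that is, iff no clash starts at $i$. At
  phase $j-1$, both arguments of $\theta_j$ fail, and so does $\theta_j$.
  Therefore $\mu_j$
  \begin{itemize}
    \item holds at phase $j+1$;
    \item holds at a position of phase $j$ iff no clash starts there;
    \item fails at all other phases, since from there one meets phase $j-1$
      before phase $j+1$.
  \end{itemize}
  If a clash starts at $i$, then $i$ is even, so every $\mu_j$ fails at $i$.
  As $\alpha\U\beta$ implies $\alpha\vee\beta$, the formula $\psi$ fails at $i$
  too. On a clean path, $\mu_j$ holds at phases $j$ and $j+1$. By downward
  induction on $j$, the subformula $\mu_j\U(\cdots\U\mu_{m-2})$ then holds at
  phases $j,\dots,m-1$. So $\psi$ holds everywhere.

  The formula $\psi'$ is the mirror image. For $j=1,3,\dots,m-1$, put
  \begin{align*}
    \theta'_j &= \bigl[\ph\in\{j-d+1,\dots,j\}\bigr]\Sn
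                 \bigl[(\ph=j\wedge\neg v)\vee(\ph=j-d\wedge\neg u)\bigr],\\
    \mu'_j    &= \theta'_j\Sn[\ph=j-1],\\
    \psi'     &= \mu'_{m-1}\Sn(\mu'_{m-3}\Sn(\cdots\Sn\mu'_1)\cdots).
  \end{align*}
  At a position $i$ of phase $j$, the formula $\theta'_j$ holds iff no clash
  ends at $i$. This includes the case $i<d$, since then $v$ fails at $i$. At
  phase $j+1$ it fails. So $\mu'_j$ holds at phase $j-1$, holds at phase $j$ iff
  no clash ends there, and fails elsewhere. Clashes end at odd positions, so
  where one ends, all $\mu'_j$ fail, and with them $\psi'$. On a clean path,
  upward induction shows that $\mu'_j\Sn(\cdots\Sn\mu'_1)$ holds at phases
  $0,\dots,j$. \qed
\end{proof}

\begin{theorem}\label{thm:pspace}
  The problems \mc{\{\G,\X\},\{\vee\}}, \mc{\{\U\},\emptyset},
  \mc{\{\Sn,\G\},\emptyset}, and \mc{\{\Sn,\F\},\{\wedge\}} are \PSPACE-hard.
  So are \mc{\{\F,\X\},\{\vee,\neg\}} and \mc{\{\Sn,\F\},\{\neg\}}.
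\end{theorem}

\begin{proof}
  For the first four problems use, respectively,
  \[
    \G\bigl([\neg u]\vee\X^d[\neg v]\bigr),\qquad
    \psi\U f,\qquad
    \G\psi',\qquad
    \F\bigl(f\wedge(\psi'\Sn[i=0])\bigr).
  \]
  A clean path satisfies all four, because it reaches $f$ and $\psi,\psi'$ hold
  everywhere on it. A clash violates all four, because it ends after position
  $0$ and before any occurrence of $f$, and $\psi$ and $\psi'$ fail at its start
  and its end, respectively. For the last two problems, replace $\G$ by
  $\neg\F\neg$ in the first and the third formula. \qed
\end{proof}

\begin{theorem}\label{thm:np}
  The problems \mc{\{\Sn,\X\},\emptyset}, \mc{\{\X\},\{\wedge,\vee\}},
  \mc{\{\G\},\{\wedge,\vee\}}, and \mc{\{\F\},\{\wedge\}} are \NP-hard.
\end{theorem}

\begin{proof}
  Let $A\in\NP$, and use, respectively,
  \begin{gather*}
    \X^h\bigl(\psi'\Sn[i=0]\bigr),\\
    \textstyle\bigwedge_{k<h}\bigl(\X^k[\neg u]\vee\X^{k+d}[\neg v]\bigr),\\
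    \textstyle\bigwedge_{k<h}\bigl(\G[i\ne k\vee\neg u]\vee\G[i\ne k+d\vee\neg v]\bigr),\\
    \textstyle\bigwedge_{k<h}\F\bigl[(i=k\wedge\neg u)\vee(i=k+d\wedge\neg v)\bigr].
  \end{gather*}
  The first formula says that $\psi'$ holds at $1,\dots,h$. Each of the others
  says that no clash starts before $h$. So all four are satisfied by clean paths
  and violated by a clash ending before $h$. By Property~3, they are satisfied
  by exactly the clean paths. \qed
\end{proof}

These two theorems give all intractability results of \cite{bms11}. The next
one is needed only for the cases left open there.

\begin{theorem}\label{thm:xor}
  The problems \mc{\{\F\},\{\oplus\}} and \mc{\{\G\},\{\oplus\}} are \NP-hard.
  The problems \mc{\{\F,\X\},\{\oplus\}} and \mc{\{\G,\X\},\{\oplus\}} are
  \PSPACE-hard.
\end{theorem}

\begin{proof}
  Since $\neg\alpha\equiv1\oplus\alpha$, each of $\F$ and $\G$ expresses the
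  other, and we may use both.

  For \NP-hardness, colour each position $i<h$. Its colour is $i$ if $u$ holds,
  $i-d$ if $v$ holds, and $h+i$ otherwise. Two distinct positions have the same
  colour iff they form a clash. Let $z_c=[i<h\text{ and $i$ has colour }c]$, and
  use
  \[
    \G\Bigl([i\ge h\text{ or }h-i\text{ is even}]\oplus
      \textstyle\bigoplus_{c<2h}\F z_c\Bigr).
  \]
  Let $n_i$ be the number of different colours at positions $\ge i$. Then
  $n_i=0$ for $i\ge h$, and the formula says that $n_i\equiv h-i\pmod 2$ for all
  $i<h$. As $n_i-n_{i+1}\in\{0,1\}$, this means that $n_i-n_{i+1}=1$ for all
  $i<h$, that is, no colour is repeated. By Property~3, this holds iff the path
  is clean.

  For \PSPACE-hardness, call a position \emph{active} if it is even and lies in
  row $0$ or in a row whose rule is not accepting. Use
  \[
    \G\bigl([u\text{ holds or $i$ is not active}]\oplus\X^dv\bigr).
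  \]
  If $i$ is not active, then $i+d$ is even or lies in the sink, so the operand
  of $\G$ holds at $i$. Otherwise $i$ is the first position of a block $(j,c)$
  in a row that writes some $D$, and the next row reads some $C$. The operand
  then says that $D_j=c$ iff $C_j=c$. So the formula says that each row reads
  what the previous one wrote, which means that the path is clean. \qed
\end{proof}

\section{The good fragments: one token}\label{sec:good}

We begin with the lower bound for all \NL-complete entries.

\begin{lemma}\label{lem:nlhard}
  \mc{\{\X\},\emptyset}, \mc{\{\F\},\emptyset}, and \mc{\{\G\},\emptyset} are
  \NL-hard.
\end{lemma}

\begin{proof}
  Given a digraph with $n$ vertices, add a loop at each vertex and view it as a
  Kripke structure in which $y$ holds only at vertex $b$. Then $b$ is reachable
  from $a$ iff some path from $a$ has $y$ at position $n$. Each of $\X^ny$,
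  $\F[i=n\wedge y]$, and $\G[i\ne n\vee y]$ expresses this. \qed
\end{proof}

\begin{theorem}\label{thm:token}
  \mc{\{\F,\G\},\{\vee\}} is in \NL.
\end{theorem}

\begin{proof}
  Identify the occurrences of subformulae of $\varphi$ with the nodes of its
  syntax tree. Add an isolated leaf $\top$ that holds everywhere. For a leaf $x$,
  let $r(x)$ be the lowest $\G$-node above $x$, or $\top$ if there is none.
  Given a path $p$, a token moves between pairs of a node and a position:
  \begin{center}
    \begin{tabular}{l@{\quad$\to$\quad}l}
      $(\alpha\vee\beta,\,i)$ & $(\alpha,i)$ or $(\beta,i)$,\\
      $(\F\alpha,\,i)$        & $(\alpha,i)$ or $(\F\alpha,\,i+1)$,\\
      $(\G\alpha,\,i)$        & $(\alpha,i)$,\\
      $(x,\,i)$               & $(r(x),\,i+1)$, provided that the leaf $x$ holds at $i$.
    \end{tabular}
  \end{center}
  A \emph{run} is a sequence of moves from $(\varphi,0)$ that contains
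  infinitely many moves from leaves. We claim that $p$ satisfies $\varphi$ iff
  there is a run.

  ``$\Rightarrow$''. We move the token so that its node, and all $\G$-nodes
  above it, hold at the current position. At $\alpha\vee\beta$, choose a true
  disjunct. At $\F\alpha$, advance to the first position where $\alpha$ holds
  and move down. At $\G\alpha$ and at a leaf, make the only move. A $\G$-formula
  stays true as the position advances, so these moves preserve the invariant.
  Each descent ends at a true leaf, so they form a run.

  ``$\Leftarrow$''. Fix a run. Its positions grow without bound, in steps of at
  most one. We show by induction on a node $\chi$ of $\varphi$:
  \begin{quote}
    $\chi$ holds at every position $i$ at which the token visits the subtree
    rooted at $\chi$.
  \end{quote}
  If $\chi$ is a leaf, it holds at $i$ because the run continues. If
  $\chi=\alpha\vee\beta$, the token visits the subtree of $\alpha$ or of $\beta$
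  at $i$. If $\chi=\F\alpha$, it visits the subtree of $\alpha$ at some $j\ge i$,
  since it cannot wait at $\chi$ forever. If $\chi=\G\alpha$, it never again
  leaves the subtree of $\chi$, by the choice of $r$, and it cannot advance while
  at $\chi$. So it visits the subtree of $\alpha$ at every $j\ge i$. In these
  three cases, the induction hypothesis shows that $\chi$ holds at $i$. Taking
  $\chi=\varphi$ and $i=0$ proves the claim.

  Now replace positions by states of $K$, and each step from $i$ to $i+1$ by an
  $R$-edge. The moves form a logspace-computable graph on pairs of a node and a
  state. Some path from $a$ has a run iff some move from a leaf is reachable
  from $(\varphi,a)$ in this graph and lies on a cycle. This is decidable in
  \NL. \qed
\end{proof}

All but one of the remaining \NL\ upper bounds follow by rewriting the formula.
Let $\varphi^\circ$ be the result of replacing every subformula
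$\alpha\Sn\beta$ of $\varphi$ by $\beta$. It can be computed in logarithmic
space by counting parentheses.

\begin{theorem}\label{thm:cor}
  \mc{\{\F,\G,\X\},\{\neg\}}, \mc{\{\F,\X\},\{\vee\}}, and
  \mc{\{\Sn,\F\},\{\vee\}} are in \NL.
\end{theorem}

\begin{proof}
  In the first fragment, $\varphi$ is a string of unary operators followed by a
  variable $x$. The operator $\X$ commutes with the others, and
  $\neg\F\equiv\G\neg$ and $\neg\G\equiv\F\neg$. So we can rewrite $\varphi$ in
  logarithmic space as $\X^k\varphi'$, where $\varphi'$ is a string over
  $\{\F,\G\}$ followed by $x$ or $[\neg x]$. Guess $k$ steps from $a$ and apply
  Theorem~\ref{thm:token} to $\varphi'$.

  In the second fragment, $\F$ and $\X$ distribute over $\vee$. So $\varphi$ is
  equivalent to the disjunction of its leaves, each prefixed by the temporal
  operators above it. Guess a leaf and apply the first case.

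  In the third fragment, note that at position $0$ the formula $\alpha\Sn\beta$
  is equivalent to $\beta$, and $\F(\alpha\Sn\beta)$ to $\F\beta$. Also
  $\F(\alpha\vee\beta)\equiv\F\alpha\vee\F\beta$ and $\F\F\alpha\equiv\F\alpha$.
  A simultaneous induction shows that, at position $0$, the formula $\varphi$ is
  equivalent to $\varphi^\circ$, and $\F\varphi$ to $\F\varphi^\circ$. Apply
  Theorem~\ref{thm:token} to $\varphi^\circ$. \qed
\end{proof}

\begin{theorem}\label{thm:scan}
  \mc{\{\G,\X\},\{\wedge\}} and \mc{\{\X\},\{\oplus\}} are in \NL.
\end{theorem}

\begin{proof}
  For a leaf $x$ of $\varphi$, let $k(x)<|\varphi|$ be the number of $\X$-nodes
  above it.

  In the first fragment, $\G$ and $\X$ commute and distribute over $\wedge$. So
  a path satisfies $\varphi$ iff the following condition $P$ holds at every
  position $i$: all leaves $x$ with $k(x)=i$ are true, and so are all leaves $x$
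  below a $\G$-node with $k(x)\le i$. This condition depends only on the state
  and on $\min(i,|\varphi|)$. Apply Theorem~\ref{thm:token} to $\G[P]$.

  In the second fragment, a path satisfies $\varphi$ iff an odd number of leaves
  $x$ hold at their position $k(x)$. Guess the first $|\varphi|$ states one at a
  time and keep this parity. \qed
\end{proof}

\begin{theorem}\label{thm:since}
  For every finite $B$, the problem \mc{\{\Sn\},B} is solvable in logarithmic
  space.
\end{theorem}

\begin{proof}
  At position $0$, the formula $\varphi$ is equivalent to the propositional
  formula $\varphi^\circ$. Evaluate it under $\eta(a)$ in logarithmic space
  \cite{lyn77}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
  The row $\{\Sn\}$ is Theorem~\ref{thm:since}. In the other rows, no upper
  bound is claimed for the types \cl M and \cl{BF}, so Lemma~\ref{lem:base}
  lets us replace $B$ by the base of its type. Lower bounds persist when
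  operators are added, upper bounds persist when they are removed, and $\oplus$
  provides $\neg$. Each entry now follows from the theorem named by its
  superscript, together with Lemma~\ref{lem:nlhard} for \NL-hardness. \qed
\end{proof}

\section{Conclusion, and what remains of the ugly fragments}\label{sec:concl}

The classification of \cite{bms11} can be derived from two facts. Every
intractable fragment can forbid two labels at a given distance, either along the
whole path or up to a given bound. And a formula over $\F$, $\G$, and $\vee$ can
be checked while remembering only one of its subformulae.

The fragments with exclusive or, called ugly in \cite{bms11}, fit the first
pattern. Thus every fragment is either in \NL\ or \NP-hard. The same paper asks
whether the until-fragments, the hard since-fragments, or
\mc{\{\G,\X\},\{\vee\}} have upper bounds below \PSPACE. For those marked PS in
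Table~\ref{tab:overview}, such a bound would apply to all of \PSPACE.

Like \cite{bms11}, we have not addressed upper bounds for the intractable
entries. Our treatment of exclusive or also depends on the Kripke structure, so
it does not settle the corresponding cases of the satisfiability problem
\cite{bss09,bcgm26}.

\end{document}
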